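\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Blow-up without symmetry for pressureless Euler-Poisson]{Dense and stable blow-up without symmetry for the pressureless Euler-Poisson equations with quadratic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
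Carrillo and Shu showed that for $d\ge2$, $d\ne4$, radial global smooth solutions of the pressureless Euler-Poisson equations with quadratic confinement are exceptional. For $d=4$ they fill an open set of radial data. We remove both the symmetry and the restriction on the dimension from the first conclusion. For every $d\ge 2$ and every smooth datum, a smooth and $C^1$-small change of the velocity makes the density blow up, and the blow-up persists under all $C^{1,\alpha}$-small perturbations. Hence there is no subcritical region. We also show that every radial global solution, including those in dimension four, is destroyed by perturbations that are small in a Wiener norm and stay small for as long as one likes. The proofs follow nested wave packets up to the time at which the Jacobian of the flow vanishes.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the system
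\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\\
&\partial_tu+u\cdot\nabla u=K*\rho-x,
\end{aligned}\right.\qquad K(x)=-\nabla N(x)=\frac{x}{|S^{d-1}||x|^d},
\end{equation}
for a density $\rho$ and a velocity $u$ in $\R^d$, $d\ge2$. The particles repel each other through the Newtonian potential $N$, with $-\Delta N=\delta$, and are held together by a quadratic potential. We ask whether global regularity can be a robust property of the data when no symmetry is imposed.

In one dimension it is robust. Engelberg, Liu and Tadmor \cite{ELT} found a \emph{critical threshold}, a strict pointwise inequality between $\rho_0$ and $u_0'$ that is equivalent to global regularity. For radial data in dimension $d\ge2$, $d\neq4$, Carrillo and Shu \cite{CS} found a necessary and sufficient condition of a different nature. Let $m_0(r)$ be the initial mass within radius $r$, and let $\mathcal E=\frac12u_0^2+m_0N+\frac12r^2$. They proved that a global solution can exist only if
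\begin{equation}\label{CS}
m_0^{-2/d}\mathcal E\quad(d\ge3),\qquad\text{respectively}\qquad m_0^{-1}\mathcal E+\tfrac1{4\pi}\log m_0\quad(d=2),\qquad\text{does not depend on $r$.}
\end{equation}
See also Rozanova \cite{R1}. For $d=4$ all radial characteristics have the same period, and Rozanova \cite{R2} determined the radial subcritical region, which contains a $C^1$-neighborhood of the steady state. Further radial thresholds are in \cite{WTB,BL}.

Much less is known without symmetry, because the gradient of the force is then a singular integral of $\rho$. For attractive forces a Riccati inequality still gives blow-up \cite{CT}. For repulsive forces the density enters that inequality with the wrong sign, and Choi and Jeong \cite{CJ} list singularity formation as an open problem. Rozanova and Turzynsky \cite{RT} study non-radial blow-up among affine solutions, which have infinite mass and obey an ODE. For the ion model, which is dispersive, small irrotational solutions are global \cite{EJW}. We know of no earlier proof of blow-up for \eqref{eq} on an open set of non-symmetric data with positive density.

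\subsection{Lagrangian formulation \& Notion of solution}

Fix a bounded smooth domain $\Omega\subset\R^d$ and $\alpha\in(0,\frac15]$. We write $\|\cdot\|_0$, $\|\cdot\|_1$, $\|\cdot\|_{1+\alpha}$ for the norms of $C^0$, $C^1$, $C^{1,\alpha}$ on $\Ob$. An \emph{embedding} is an injective $Y\in C^1(\Ob;\R^d)$ with $J_Y:=\det\nabla Y>0$ on $\Ob$. Given $0\le\rho_0\in C^1(\Ob)$, $\rho_0\not\equiv0$, put
\[
\rho_Y=\frac{\rho_0}{J_Y}\circ Y^{-1}\ \text{ on }Y(\Ob),\quad \rho_Y=0\ \text{ elsewhere},\qquad E_Y=K*\rho_Y,\qquad G[Y]=E_Y\circ Y .
\]
The following extends the notion of bulk solution of \cite{CS} to general data.

\begin{definition}
A \emph{datum} is a triple $(\rho_0,X_0,X_1)$ with $X_0$ an embedding and $X_1\in C^1(\Ob;\R^d)$. It is \emph{regular} if $X_0,X_1\in C^{1,\alpha}$. A \emph{classical bulk solution} on $[0,T]$ is a family of embeddings $X\in C^1([0,T];C^1)\cap C^2([0,T];C^0)$ with
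\begin{equation}\label{lag}
X_{tt}=G[X]-X,\qquad X(0)=X_0,\quad X_t(0)=X_1 .
\end{equation}
\end{definition}

Then $\rho=\rho_X$ and $u=X_t\circ X^{-1}$ solve \eqref{eq} in the moving domain $X(t,\Omega)$, the first equation being understood as transport of mass. We abbreviate $(\rho_0,\id,u_0)$ to $(\rho_0,u_0)$. Allowing $X_0\neq\id$ is a convenient way to vary the initial density and its support.

A regular datum has a unique maximal solution (Lemma \ref{lem_loc}). We say that it \emph{collapses} at time $T$ if its lifespan is $T<\infty$, $\nabla X$ stays bounded, and $\|\rho(t)\|_{L^\infty}\to\infty$ as $t\to T$. It \emph{collapses stably} (before time $T$) if all data in some neighborhood of it in $C^1\times C^{1,\alpha}\times C^{1,\alpha}$ collapse (before time $T$).

\subsection{Main results}

The first theorem assumes no symmetry, smallness or irrotationality.

\begin{theorem}\label{thm1}
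Let $d\ge2$, let $(\rho_0,u_0)$ be a regular datum, and let $a_0\in\Omega$ with $\rho_0(a_0)>0$. For every $\epsilon>0$ there is $v\in C_c^\infty(\Omega\cap B(a_0,\epsilon);\R^d)$ with $\|v\|_1<\epsilon$ such that $(\rho_0,u_0+v)$ collapses stably before time $\epsilon$.

Moreover, for each $\rho_0$, the velocities $u_0\in C^1(\Ob;\R^d)$ that admit a global classical bulk solution form a meagre subset of $C^1(\Ob;\R^d)$.
\end{theorem}

The density, and hence the initial force, is not changed. So no nonvacuous condition that is open in $u_0\in C^1$ can imply global regularity. This rules out strict threshold inequalities like those of \cite{ELT,R2}. The theorem is sharp in the H\"older scale: by local existence it fails if $\|v\|_1$ is replaced by $\|v\|_{1+\alpha}$.

Theorem \ref{thm1} uses many scales and the unboundedness of Riesz transforms on $L^\infty$. The next theorem describes a second, long-time mechanism. It uses at most two scales and works in the norm $\|v\|_W=\int(1+|k|)|\hat v(k)|\rd k$, which controls $\|v\|_1$ and in which Riesz transforms are bounded. For a solution $X$ and $a_0\in\Omega$, put $m=\rho_0(a_0)$ and $F(t)=\nabla X(t,a_0)$. For $\xi\ne0$ let $\Pi_\xi(F)$ be the orthogonal projection onto $\R F^{-T}\xi$. The \emph{amplitude equation} is the linear ODE
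\begin{equation}\label{amp}
A''=\big(F''F^{-1}-\varrho(F)\Pi_\xi(F)\big)A,\qquad \varrho(F)=\frac m{\det F},\qquad A(t)\in\R^d .
\end{equation}

\begin{theorem}\label{thm2}
Let $d\ge2$ and let $X$ be a global solution with regular datum $(\rho_0,u_0)$. Let $a_0\in\Omega$ be such that $\rho_0(a_0)>0$, $\nabla u_0(a_0)$ is symmetric, and $\rho(t,X(t,a_0))$ is bounded. Assume one of the following.
\begin{itemize}
\item[(i)] For some $\xi$, \eqref{amp} has an unbounded solution. This holds if $F$ is unbounded.
\item[(ii)] The datum is invariant under an orthogonal map $O\ne\pm I$ with $Oa_0=a_0$.
\end{itemize}
Then for all $\epsilon,T_0>0$ there are $v_0,v_1\in C_c^\infty(\Omega;\R^d)$ with $\|v_0\|_W+\|v_1\|_W<\epsilon$ such that $(\rho_0,\id+v_0,u_0+v_1)$ collapses stably, while its solution $Y$ exists on $[0,T_0]$ and satisfies $\|Y-X\|_1+\|Y_t-X_t\|_1<\epsilon$ there.
\end{theorem}

This applies, with $a_0=0$, to every global radial solution with regular datum and $\rho_0(0)>0$, also when $d=4$. Indeed $F=qI$ with $q''=\frac mdq^{1-d}-q$, so the density at the origin is periodic.

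The last theorem says that a transversal loss of invertibility is always stable.

\begin{theorem}\label{thm3}
Let $d\ge2$ and let $X$ be a solution with regular datum and lifespan $T<\infty$. Suppose that $X,X_t$ are bounded in $C^{1,\alpha}$, that $X$ extends to $C^1([0,T];C^1)$, and that $X(T)|_{\partial\Omega}$ is an injective immersion. Suppose that $J_X(T,\cdot)$ has zeros, and that $\partial_tJ_X<0$ and $\rho_0>0$ at each of them. Then the datum collapses stably, and the lifespan is continuous at this datum.
\end{theorem}

In particular the breakdown found in \cite{CS} survives the loss of symmetry.

\begin{corollary}\label{cor}
Let $d\ge 2$, $d\ne4$. Every smooth radial datum on a ball $\Omega$, with $\rho_0>0$ on $\Ob$, is a $C^\infty$-limit of radial data that collapse stably. The stability is with respect to all perturbations, radial or not.
\end{corollary}

\begin{remark}
One would like to know that collapse is dense among all data in $C^{1,\alpha}$, or in $C^\infty$. We do not prove this, and we do not give a necessary and sufficient condition for non-radial data. We also do not know whether (i) in Theorem \ref{thm2} is automatic. The perturbations in Theorems \ref{thm1} and \ref{thm2} in general carry vorticity. The proofs of Theorems \ref{thm1} and \ref{thm3} are unchanged if $-x$ in \eqref{eq} is replaced by $-kx$ for any $k\in\R$.
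\end{remark}

\subsection{Sketch of the proof \& Plan of the paper}

The first difficulty is to prevent the repulsion from stopping the compression at the last moment. In Section \ref{sec2} we show that the gradient of the force in Lagrangian variables is at most of order $(\min J)^{-5/4}$. If $J$ decreases linearly, this is integrable twice in time. Moreover $J_{tt}$ depends on that gradient only through the local quantity $\dv E=\rho$. These two facts give a collapse criterion, and Theorem \ref{thm3}.

In Section \ref{sec3} we add a wave packet with amplitude $A$ and direction $\xi$. It replaces $F$ by $F+A\otimes\xi$, and the linear equation \eqref{amp} remains valid until $\det(F+A\otimes\xi)$ vanishes. Nesting packets reduces Theorems \ref{thm1} and \ref{thm2} to two ODE lemmas, which are proved independently in Section \ref{sec4}. For Theorem \ref{thm1} the initial velocity gradient runs many times around a small triangle, and each turn adds to the gradient of the force at later times. For Theorem \ref{thm2} a first packet creates a weak shear, which slowly amplifies a second one.

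Several ingredients have known antecedents. The linearity of planar oscillations goes back to Dawson \cite{D}. Equation \eqref{amp} is an analogue of the short-wave equations of \cite{FV,LH}, and its validity at finite amplitude parallels \cite{CC}. The commutator estimate below is that of Bertozzi and Constantin \cite{BC}. The gain from second-order equations in log-Lipschitz estimates is used in \cite{M}. The failure of $L^\infty$ bounds underlies the ill-posedness results \cite{BoL,EM}, and iterated laminates are used to disprove endpoint estimates in \cite{CFM}. The linear effect of shear on plasma oscillations is studied in \cite{RCM}.

\section{Proof of Theorem \ref{thm3} by following the flow up to collapse}\label{sec2}

Fix a collar $\Gamma=\{a\in\Ob:\dist(a,\partial\Omega)\le\gamma\}$ on which $\nu=-\nabla\dist(\cdot,\partial\Omega)$ is smooth. Let $\cof F$ be the cofactor matrix, equal to $(\det F)F^{-T}$ for invertible $F$. For $M\ge1$ we call $Y$ \emph{$M$-regular} if
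\[
|\nabla Y|\le M\ \text{ on }\Ob,\qquad |Y(a)-Y(b)|\ge\frac{|a-b|}M\ \text{ for }a,b\in\partial\Omega,\qquad |(\cof\nabla Y)\nu|\ge\frac1M\ \text{ on }\Gamma .
\]
This allows $J_Y$ to be small. A map sufficiently $C^1$-close to an $M$-regular one is $\frac32M$-regular. In this section constants may depend on $\Omega,\Gamma,\alpha,M$ and an upper bound for $\|\rho_0\|_1$.

\subsection{Estimates for the force}

\begin{lemma}\label{lem_force}
{\rm(a)} If $Y,Z$ are embeddings with $\rho_Y,\rho_Z\le R$, where $R\ge1$, then for $0<\ell\le\frac12$
\[
\|G[Y]-G[Z]\|_0\le CR\,(\|Y-Z\|_0+\ell)\log(1/\ell).
\]
{\rm(b)} If $Y$ is an $M$-regular embedding, $J_Y\ge\delta$ with $0<\delta\le1$, and $2+\|Y\|_{1+\alpha}\le n$, then
\[
\|G[Y]\|_1\le C\delta^{-5/4}\log n,\qquad \|G[Y]\|_{1+\alpha}\le C\delta^{-5/4}\,n\log n .
\]
\end{lemma}

\begin{proof}
(a) Let $h=\|Y-Z\|_0+\ell$ and $k_h(x)=|x|^{1-d}\min(1,h/|x|)$. If $|x-z|\le2h$, then $|K(x)-K(z)|\le C(k_h(x)+k_h(z))$. Insert this in $G[Y](a)=\int K(Y(a)-Y(b))\rho_0(b)\rd b$, and note that $k_h*\rho_Y$ and $k_h*\rho_Z$ are at most $CRh\log(1/\ell)$.

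(b) Write $D=Y(\Omega)$, $F=\nabla Y$, $\rho=\rho_Y$, $E=E_Y$. Clearly $\rho+|E|\le C/\delta$.

{\bf STEP 1}: $Y^{-1}$ is $C/\delta$-Lipschitz on $\overline D$. Along a segment in $D$ we use $|\nabla Y^{-1}|\le C/\delta$. If the segment between two points of $D$ meets $\partial D=Y(\partial\Omega)$, we cut it at its first and last intersection points and use $M$-regularity between these. Consequently $[\rho]_{C^\alpha(D)}\le Cn\delta^{-2-\alpha}$.

{\bf STEP 2}: For $x\in D$ and $h>0$,
\begin{equation}\label{trunc}
\Big|\int_{|x-y|>h}\nabla K(x-y)\rho(y)\rd y\Big|\le\Lambda:=C\delta^{-1}\log(n/\delta).
\end{equation}
Let $r_0^\alpha=\delta^2/n$. The region $|x-y|>r_0$ contributes at most $C\delta^{-1}\log(C/r_0)$. In the rest, replacing $\rho(y)$ by $\rho(x)1_D(y)$ costs $C\delta^{-\alpha}$.

The kernel $\nabla K$ is even and has mean zero on spheres, hence on hemispheres. Let $z\in\partial D$ be closest to $x$. Spheres about $x$ of radius $r<|x-z|$ contribute nothing. Let $r\ge|x-z|$. By $M$-regularity and Taylor's formula, $\partial D\cap\overline{B(x,r)}$ lies within $Cnr^{1+\alpha}$ of the tangent plane at $z$. So it lies within $Cnr^{1+\alpha}+|x-z|$ of the parallel plane through $x$. On each of the two caps of $\partial B(x,r)$ outside this slab, $1_D$ is constant. Therefore
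\[
\Big|\int_{\partial B(x,r)}\nabla K(x-y)1_D(y)\rd S(y)\Big|\le C\big(nr^{\alpha-1}+|x-z|r^{-2}\big).
\]
The integral of this over $|x-z|\le r\le r_0$ is bounded, which proves \eqref{trunc}. Since $\nabla E=\mathrm{p.v.}\nabla K*\rho+\rho I/d$ in $D$, we get $|\nabla G[Y]|\le C\Lambda$.

{\bf STEP 3}: Tangential derivatives. Let $\tau$ be a smooth vector field on $\Ob$, tangent to $\partial\Omega$, and let $W=(F\tau)\circ Y^{-1}$. By STEP 1, $[W]_\alpha\le Cn\delta^{-\alpha}$. Changing variables and using tangency, we see that the distribution $\dv(\rho W)$ on $\R^d$ is the function $1_D\,(\dv(\rho_0\tau)/J_Y)\circ Y^{-1}$, which is $O(1/\delta)$. For $x\in D$,
\[
\nabla E(x)W(x)=\int\nabla K(x-y)\big(W(x)-W(y)\big)\rho(y)\rd y+K*\dv(\rho W)(x).
\]
The last term is $O(1/\delta)$ in $C^\alpha$. Compare the integral at $x,x'\in D$, with $h=|x-x'|$. The region $|x-y|\le2h$ contributes $C[W]_\alpha h^\alpha/\delta$. The remaining difference is
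\[
\int_{|x-y|>2h}\Big(\nabla K(x-y)\big(W(x)-W(x')\big)+\big(\nabla K(x-y)-\nabla K(x'-y)\big)\big(W(x')-W(y)\big)\Big)\rho(y)\rd y .
\]
By \eqref{trunc} it is at most $[W]_\alpha h^\alpha(\Lambda+C/\delta)$. Composing with $Y$, we find that $S=\nabla G[Y]$ satisfies $[S\tau]_\alpha\le Cn\delta^{-\alpha}\Lambda$. This controls all of $S$ at distance at least $\gamma/2$ from $\partial\Omega$. On $\Gamma$ it controls $SP$, where $P=I-\nu\otimes\nu$.

{\bf STEP 4}: The normal derivative. As $\nabla E$ is symmetric with trace $\rho$, the matrix $F^TS$ is symmetric and $\cof F:S=\rho_0$. Hence $p=S\nu$ satisfies on $\Gamma$
\[
PF^Tp=(SP)^TF\nu,\qquad (\cof F)\nu\cdot p=\rho_0-\cof F:(SP).
\]
The matrix of this system is the transpose of $FP+(\cof F)\nu\otimes\nu$, whose determinant is $|(\cof F)\nu|^2\ge M^{-2}$. So its inverse is bounded and has $C^\alpha$ norm at most $Cn$. It follows that $[S]_\alpha\le Cn\delta^{-\alpha}\Lambda$ on $\Omega$. Finally $\delta^{-\alpha}\Lambda\le C\delta^{-5/4}\log n$, since $\alpha\le\frac15$.
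\end{proof}

\subsection{Local theory and a criterion for collapse}

We use the following form of Gronwall's inequality. If $b>0$ is $C^1$ and nondecreasing, and $e\ge0$ is continuous, then
\begin{equation}\label{gron}
e(t)\le e_0+\int_0^t(t-s)b(s)e(s)\rd s\ \text{ for all }t\quad\Longrightarrow\quad e(t)\le e_0\exp\int_0^t\sqrt{b(s)}\rd s .
\end{equation}
Indeed, the last expression $w$ satisfies $w''\ge bw$, $w(0)=e_0$ and $w'(0)\ge0$.

\begin{lemma}\label{lem_loc}
Classical bulk solutions are unique. A regular datum has a solution on a maximal interval $[0,T_*)$, on which $X,X_t,X_{tt}$ are locally bounded in $C^{1,\alpha}$ and continuous in $C^1$. If $T_*<\infty$ and $X(t)$ is $M$-regular for all $t<T_*$, then $\inf J_X=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_force}(a) and \eqref{gron}, two solutions with the same datum differ by at most $\ell\exp(C\sqrt{\log(1/\ell)})$, which tends to $0$ with $\ell$.

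For existence, consider the maps $Y$ on $[0,\tau]\times\Ob$ with $Y(0)=X_0$ and $\|Y(t)-Y(s)\|_{1+\alpha}\le(\|X_1\|_{1+\alpha}+1)|t-s|$. They form a compact convex subset of $C^0$. Let $X_0$ be $M$-regular with $J_{X_0}\ge\delta$. If $\tau$ is small in terms of $M$, $\delta$ and the norms of the datum, all $Y(t)$ are $2M$-regular embeddings with $J_Y\ge\delta/2$; injectivity follows from STEP 1 above. By Lemma \ref{lem_force}, the map $Y\mapsto X_0+tX_1+\int_0^t(t-s)(G[Y]-Y)\rd s$ is then a continuous self-map of this set, and Schauder's theorem gives a solution. Continuity in $C^1$ follows by interpolation.

As long as $X$ is $M$-regular with $J_X\ge\delta$, the quantity $n=2+\|X\|_{1+\alpha}+\|X_t\|_{1+\alpha}$ satisfies $n'\le Cn\log n$. So it stays finite and the solution continues. Any classical bulk solution has such bounds $M,\delta$ on compact time intervals, so none extends to $T_*$.
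\end{proof}

\begin{lemma}\label{lem_crit}
There is $c>0$ with the following property. Suppose that a regular datum satisfies, at $t=0$:
\begin{itemize}
\item $X$ is $M$-regular, $|\nabla X_t|\le M$, and $2+\|X\|_{1+\alpha}+\|X_t\|_{1+\alpha}\le n$;
\item $\partial_tJ_X\le-1/M$ and $\rho_0\ge1/M$ on the set $\Sigma=\{a:J_X(0,a)\le1/M\}$;
\item $\delta_0:=\min J_X\le c(\log n)^{-4}$.
\end{itemize}
Then it collapses at a time $T_*\le2M\delta_0$.
\end{lemma}

\begin{proof}
Write $J=J_X$, $F=\nabla X$, $\tau=2M\delta_0$. We take $c$ so small that $\tau<1$. Let $t\le\tau$, $t<T_*$, and assume that on $[0,t]$
\begin{equation}\label{boot}
X\text{ is $2M$-regular},\quad 2+\|X\|_{1+\alpha}\le2n,\quad J\ge\tfrac1{2M}\text{ off }\Sigma,\quad J_t\le-\tfrac1{2M}\text{ on }\Sigma .
\end{equation}
Then $\min J$ is attained on $\Sigma$. Since $J(t)>0$, we get $\min J(s)\ge(t-s)/(2M)$ for $s<t$. Lemma \ref{lem_force}(b) gives
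\[
|F_{tt}(s)|+n^{-1}\|X_{tt}(s)\|_{1+\alpha}\le C(t-s)^{-5/4}\log n,\qquad\text{hence}\quad |F_t(s)|\le C(t-s)^{-1/4}\log n .
\]
Integrating,
\[
|F(t)-F(0)|\le C\tau^{3/4}\log n,\qquad 2+\|X(t)\|_{1+\alpha}\le n(1+C\tau^{3/4}\log n).
\]
Next, $\cof F:F_{tt}=\rho_0-dJ$ by \eqref{lag}, so that
\[
J_{tt}=\rho_0-dJ+(\cof F)_t:F_t=O(1+|F_t|^2).
\]
Thus $|J_t(t)-J_t(0)|\le C\tau^{1/2}(\log n)^2$. For small $c$ these bounds strictly improve \eqref{boot}. By continuity, \eqref{boot} holds for all $t\le\tau$ with $t<T_*$.

If $T_*>\tau$ we obtain $\min J(\tau)\le0$, which is impossible. So $T_*\le\tau$. By Lemma \ref{lem_loc} the decreasing function $\min J(t)$ tends to $0$. As $\rho_0\ge1/M$ on $\Sigma$, the density blows up.
\end{proof}

\subsection{Approximate solutions}

\begin{lemma}\label{lem_shadow}
Fix $T,M$ and $\kappa\in(0,1]$. Let $\lambda$ be sufficiently large and $T_\lambda=T-(\log\lambda)^{-5}$. Suppose that $Z\in C^2([0,T_\lambda];C^1)$ satisfies on $[0,T_\lambda]$:
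\begin{itemize}
\item[{\bf(Z1)}] $Z$ is an $M$-regular embedding, $J_Z\ge(T-t)/M$, $|\nabla Z_t|\le M$, and $\|Z\|_{1+\alpha}+\|Z_t\|_{1+\alpha}\le M\lambda^\alpha$;
\item[{\bf(Z2)}] $\|Z_{tt}-G[Z]+Z\|_0\le\lambda^{-1-\kappa}$.
\end{itemize}
Then for every datum within $\lambda^{-3}$ of $(\rho_0,Z(0),Z_t(0))$ in $C^1\times C^{1,\alpha}\times C^{1,\alpha}$, the solution $Y$ exists on $[0,T_\lambda]$, and $\|Y-Z\|_1+\|Y_t-Z_t\|_1\le\lambda^{-\kappa\alpha/2}$ there. Suppose also that
\begin{itemize}
\item[{\bf(Z3)}] at time $T_\lambda$, $\min J_Z\le M(T-T_\lambda)$, and $\partial_tJ_Z\le-1/M$, $\rho_0\ge1/M$ wherever $J_Z\le1/M$.
\end{itemize}
Then each of these data collapses at a time $T+O((\log\lambda)^{-5})$.
\end{lemma}

\begin{proof}
The change of $\rho_0$ changes $G[Z]$ by $O(\lambda^{-3}(\log\lambda)^5)$, so it at most doubles the bound in {\bf(Z2)}. Consider an interval $[0,t_1]\subset[0,T_\lambda]$ on which $Y$ exists, $\|Y-Z\|_1\le(\log\lambda)^{-6}$ and $\|Y\|_{1+\alpha}\le\lambda$. There $Y$ is $2M$-regular and $J_Y\ge(T-t)/(2M)$. By Lemma \ref{lem_force}, both $\|Y-Z\|_0+\lambda^{-1-\kappa}$ and $2+\|Y\|_{1+\alpha}$ satisfy the hypothesis of \eqref{gron} with
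\[
b(t)=C(T-t)^{-5/4}\log\lambda ,
\]
and with $e_0=C\lambda^{-1-\kappa}$ and $e_0=C\lambda^\alpha$ respectively. Now $\int_0^T\sqrt b\le C\sqrt{\log\lambda}$, and $b\le\lambda^{o(1)}$ on $[0,T_\lambda]$. Using the equation once more for the time derivatives, we get
\[
\|Y-Z\|_0+\|Y_t-Z_t\|_0\le\lambda^{-1-\kappa+o(1)},\qquad \|Y\|_{1+\alpha}+\|Y_t\|_{1+\alpha}\le\lambda^{\alpha+o(1)} .
\]
The inequality $\|f\|_1^{1+\alpha}\le C\|f\|_0^\alpha\|f\|_{1+\alpha}$ gives $\|Y-Z\|_1+\|Y_t-Z_t\|_1\le\lambda^{-\kappa\alpha/(1+\alpha)+o(1)}$. This improves the assumed bounds, so by Lemma \ref{lem_loc} we may take $t_1=T_\lambda$. Under {\bf(Z3)}, Lemma \ref{lem_crit} applies to $Y$ at time $T_\lambda$, with $2M$ in place of $M$, $n=\lambda$ and $\delta_0\le C(\log\lambda)^{-5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By compactness, the maps $X(t)$, $t\le T$, are uniformly $M$-regular for a thin collar. The sign conditions at the zeros of $J_X$ give the rest of {\bf(Z1)} and {\bf(Z3)} for $Z=X$, with $M$ independent of $\lambda$. Apply Lemma \ref{lem_shadow} and let $\lambda\to\infty$.
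\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Omega=B(0,R_0)$ and $R=|a|$. A radial solution has the form $X=q(t,a)a$, where $q_{tt}=\mu(a)q^{1-d}-q$ and $d\mu(a)>0$ is the average of $\rho_0$ over $B(0,R)$. This ODE defines a smooth positive $q$ for all $t$. Put $r=Rq$ and $f=\partial_Rr$. Then $J_X=fq^{d-1}$, and $X$ is the classical solution as long as $f>0$.

Add to $r(0,\cdot)$ and $r_t(0,\cdot)$ linear combinations of $R,R^3,R^5$, with small coefficients $p\in\R^6$. At any $R>0$ these span all $2$-jets, and the flow of the ODE acts diffeomorphically on $2$-jets of $(r,r_t)$. So $(f,f_t,f_R)$ is a submersion in $p$. Hence the sets $\{f=f_t=f_R=0\}$ and $\{f=f_t=0,\ R=R_0\}$ of points $(t,R,p)$ have dimension at most $5$, and almost every $p$ avoids their projections.

Also \eqref{CS} fails for almost every $p$, since the difference of its values at two particles is a nonconstant analytic function of $p$. For such $p$, by \cite{CS}, $f$ has a zero at some first time $T$. At every zero of $f(T,\cdot)$ we have $R>0$, and either $f_R=0$ or $R=R_0$. Therefore $f_t<0$ there, and Theorem \ref{thm3} applies.
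\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2} by wave packets}\label{sec3}

Let $X$ be a solution on $[0,T]$ with regular datum. Fix $a_0\in\Omega$ with $m=\rho_0(a_0)>0$, and a collar that does not contain $a_0$. Fix $\chi\in C_c^\infty(B(0,1);[0,1])$ equal to $1$ on $B(0,\frac12)$, and define
\[
\phi_{\lambda,\xi}(a)=\lambda^{-1}\chi\big(\lambda^{1/2}(a-a_0)\big)\sin\big(\lambda\xi\cdot(a-a_0)\big).
\]
For large $\lambda$,
\begin{equation}\label{phi}
\nabla\phi_{\lambda,\xi}(a_0)=\xi,\qquad\|\phi_{\lambda,\xi}\|_1\le|\xi|+1,\qquad\|\phi_{\lambda,\xi}\|_W\le C(|\xi|+1).
\end{equation}

\subsection{One wave packet}

\begin{lemma}\label{lem_packet}
Let $A$ solve \eqref{amp} and put $s=\xi\cdot F^{-1}A$. Let $Z=X+A\phi_{\lambda,\xi}$, and let $Y$ be the solution with datum $(\rho_0,Z(0),Z_t(0))$.
\begin{itemize}
\item[(a)] If $|s|<1$ on $[0,T]$, then $Y$ exists on $[0,T]$ for large $\lambda$, and $Y-Z\to0$ in $C^1([0,T];C^1)$.
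\item[(b)] If $|s|<1$ on $[0,T)$, $|s(T)|=1$ and $s'(T)\neq0$, then for every $T'>T$ and all large $\lambda$ the datum collapses stably before $T'$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a) we first enlarge $T$ slightly. In both cases $1-|s(t)|\ge(T-t)/C$, and it suffices to check the hypotheses of Lemma \ref{lem_shadow}. Write $\phi=\phi_{\lambda,\xi}$, $r=\lambda^{-1/2}$, $B=B(a_0,r)$, and
\[
c(a)=\chi((a-a_0)/r)\cos(\lambda\xi\cdot(a-a_0)),\qquad\text{so that}\quad\nabla\phi=c\,\xi+O(r).
\]

{\bf STEP 1}: {\bf(Z1)} and {\bf(Z3)}. Outside $B$ we have $Z=X$. On $B$,
\begin{equation}\label{JZ}
\nabla Z=F+cA\otimes\xi+O(r^\alpha),\qquad J_Z=(1+cs)\det F+O(r^\alpha),
\end{equation}
and these expansions may be differentiated once in $t$. Thus $J_Z\ge(T-t)/M$ for $t\le T_\lambda$. The map $Z\circ X^{-1}$, extended by the identity, is then a proper local diffeomorphism of $\R^d$, hence a diffeomorphism. So $Z$ is an embedding and $Z(B)=X(B)$. The other bounds in {\bf(Z1)} are immediate.

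In case (b), $c$ takes the values $\pm1$, so $\min J_Z(T_\lambda)\le M(T-T_\lambda)$. Where $J_Z(T_\lambda)$ is small, $a\in B$ and $cs$ is close to $-1$. There $\partial_tJ_Z$ is close to $-|s'(T)|\det F(T)$. This gives {\bf(Z3)}.

{\bf STEP 2}: An approximate field. Fix $t\le T_\lambda$. From now on $O(\cdot)$ may hide powers of $\log\lambda$, so that $(1+cs)^{-1}=O(1)$. Write $\varrho=\varrho(F)$, $\Pi=\Pi_\xi(F)$, $k=F^{-T}\xi$, and define $e\in C^1_c(X(B);\R^d)$ by
\[
e\circ Z=-\varrho\,\Pi A\,\phi .
\]
We have $\Pi A=sk/|k|^2$ and $(F+cA\otimes\xi)^{-T}\xi=k/(1+cs)$. Hence, on $B$,
\[
\nabla e\circ Z=-\frac{\varrho\,cs}{1+cs}\,\Pi+O(r^\alpha),\qquad(\rho_Z-\rho_X)\circ Z=-\frac{\varrho\,cs}{1+cs}+O(r^\alpha).
\]
So $\sigma=\rho_Z-\rho_X-\dv e$ and $\omega_{ij}=\partial_je_i-\partial_ie_j$ are $O(r^\alpha)$ and supported in $X(B)$. Since $\Delta e_i=\partial_i\dv e+\sum_j\partial_j\omega_{ij}$,
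\begin{equation}\label{helm}
(E_Z-E_X-e)_i=K_i*\sigma-\sum_jK_j*\omega_{ij}.
\end{equation}

{\bf STEP 3}: The right side of \eqref{helm} is $O(\lambda^{-1-\alpha/4})$ at every $x\in\R^d$. Let $\ell=\lambda^{-1+\alpha/4}$. The part $K_j(x-y)\chi((x-y)/\ell)$ of the kernel contributes $O(\ell r^\alpha)=O(\lambda^{-1-\alpha/4})$. Call the remaining part $f(y)$. We must bound $\int f(\rho_Z-\rho_X)$ and $\int e\,\partial_if$.

We have $|\nabla^lf(y)|\le C(\ell+|x-y|)^{1-d-l}$. Since $|Z-X|\le C/\lambda\ll\ell$, these majorants vary by a bounded factor on the segment $[X(a),Z(a)]$. Their integrals over $X(B)$ are $O(1)$ for $l=1$ and $O(1/\ell)$ for $l=2$. Changing variables and using Taylor's formula and \eqref{JZ}, we get
\begin{align*}
\int f(\rho_Z-\rho_X)\rd y&=\int_B\big(f(Z)-f(X)\big)\rho_0\rd a=m\int_BA\cdot\nabla f(X)\,\phi\rd a+O\Big(\frac1{\lambda^2\ell}+\frac{r}\lambda\Big),\\
\int e\,\partial_if\rd y&=-m\,\Pi A\int_B\partial_if(X)\,\phi\,(1+cs)\rd a+O\Big(\frac1{\lambda^2\ell}+\frac{r^\alpha}\lambda\Big).
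\end{align*}
Each of $\phi$ and $c\phi$ is $\lambda^{-1}$ times a cutoff at scale $r$ times a sine of frequency $\lambda\xi$ or $2\lambda\xi$. One integration by parts bounds the two remaining integrals by $O(\lambda^{-2}(\ell^{-1}+r^{-1}))$. All these terms are $O(\lambda^{-1-\alpha/4})$.

{\bf STEP 4}: {\bf(Z2)}. Differentiating \eqref{lag} at $a_0$ gives $\nabla E_X(X(a_0))=F''F^{-1}+I$. Also $\nabla E_X$ is uniformly $C^\alpha$ on $X(\Omega)$, by Lemma \ref{lem_force}(b). Hence
\[
G[Z]=E_X\circ Z+e\circ Z+O(\lambda^{-1-\alpha/4})=G[X]+(F''F^{-1}+I-\varrho\Pi)A\phi+O(\lambda^{-1-\alpha/4}).
\]
By \eqref{lag} and \eqref{amp}, the main terms equal $Z_{tt}+Z$. So {\bf(Z2)} holds with $\kappa=\alpha/5$.
\end{proof}

\subsection{Nested wave packets}

A \emph{path} is a $C^2$ curve of matrices with positive determinant. With $m$ fixed, \eqref{amp} makes sense for every path. In terms of $L=F'F^{-1}$ and $U=A'-LA$ it reads
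\begin{equation}\label{amp1}
A'=LA+U,\qquad U'=-LU-\varrho(F)\Pi_\xi(F)A .
\end{equation}
So on compact intervals $A$ depends continuously on $F$, both in $C^1$.

A \emph{chain} over a path $F_0$ is a sequence of pairs $(\xi_j,A_j)$, $j=1,\dots,n$, in which $A_j$ solves \eqref{amp} for the path $F_{j-1}$ and the direction $\xi_j$, where
\[
F_j=F_{j-1}+A_j\otimes\xi_j,\qquad s_j=\xi_j\cdot F_{j-1}^{-1}A_j,
\]
and $|s_j|<1$ for $j<n$. Since $\det F_j=(1+s_j)\det F_{j-1}$, the curves $F_1,\dots,F_{n-1}$ are indeed paths.

\begin{lemma}\label{lem_chain}
Let a chain over $\nabla X(\cdot,a_0)$ on $[0,T]$ satisfy $|s_n(0)|<1<\max|s_n|$. Take $\lambda_1,\dots,\lambda_n$ successively large enough and put $\phi_j=\phi_{\lambda_j,\xi_j}$. After multiplying $A_n$ by a suitable $\theta\in(0,1)$, the map $Z=X+\sum_jA_j\phi_j$ defines a datum $(\rho_0,Z(0),Z_t(0))$ that collapses stably before $T$. If $|s_n|<1$ on $[0,T_0]$, its solution can be made arbitrarily close to $Z$ in $C^1([0,T_0];C^1)$.
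\end{lemma}

\begin{proof}
We add the packets one at a time. We claim that for $i<n$ the resulting solution $X^i$ exists on $[0,T]$ and is as close as we wish to $X+\sum_{j\le i}A_j\phi_j$ in $C^1([0,T];C^1)$. Suppose this holds for $i$. By \eqref{phi}, $\nabla X^i(\cdot,a_0)$ is $C^1$-close to $F_i$. The solution of \eqref{amp} for this path, with the initial values of $A_{i+1}$, is therefore $C^1$-close to $A_{i+1}$. If $i+1<n$, Lemma \ref{lem_packet}(a) gives the claim for $i+1$.

At the last step we obtain a $C^1$ function $\tilde s$ close to $s_n$. By Sard's theorem we can choose $\theta$ such that $1<1/\theta<\max|\tilde s|$ and $\pm1/\theta$ are regular values of $\tilde s$. Apply Lemma \ref{lem_packet}(b) up to the first time at which $\theta|\tilde s|=1$, and Lemma \ref{lem_packet}(a) on $[0,T_0]$.
\end{proof}

The chains that we need are supplied by the next two lemmas, which are proved in Section \ref{sec4}.

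\begin{lemma}\label{lem_tri}
Let $F_0$ be a path on $[0,T]$ with $F_0(0)=I$, and let $\eta>0$. Let $\xi_j$ be $3$-periodic, with
\[
\xi_1=-e_1+e_2,\qquad\xi_2=-e_1-e_2,\qquad\xi_3=2e_1,
\]
and prescribe $A_j(0)=0$, $A_j'(0)=\eta e_1$. Then the resulting chain reaches an index $n$ with $\max_{[0,T]}|s_n|\ge1$.
\end{lemma}

\begin{lemma}\label{lem_shear}
Let $F$ be a path on $[0,\infty)$ such that $L$ is symmetric, $\varrho(F)$ is bounded, and $\tr(F''F^{-1})=\varrho(F)-d$. Suppose that \eqref{amp} has an unbounded solution for some $\xi$. Then one of the following holds.
\begin{itemize}
\item There is a chain of length one with $s_1$ unbounded.
\item There is a pair $(\xi_1,A_1)$ such that, for every small $\theta>0$, $(\xi_1,\theta A_1)$ begins a chain of length two with $s_2$ unbounded.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $T<\epsilon$ be less than the lifespan of $(\rho_0,u_0)$. Take the chain of Lemma \ref{lem_tri} up to the first index $n$ with $\max|s_n|\ge1$, and double $A_n$. By Lemma \ref{lem_chain}, $(\rho_0,u_0+v)$ collapses stably before $T$, where
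\[
v=\eta e_1(\phi_1+\dots+\phi_{n-1}+2\theta\phi_n).
\]
Let $\psi_j=\phi_1+\dots+\phi_j$. Since $\xi_1+\xi_2+\xi_3=0$, we have $|\nabla\psi_j(a_0)|\le2$. Choose $\lambda_{j+1}$ so large that $|\nabla\psi_j|\le3$ on the support of $\phi_{j+1}$. By induction and \eqref{phi}, $|\nabla\psi_j|\le6$ everywhere, and so $|\nabla v|\le12\eta$. For large $\lambda_j$ also $|v|\le\eta$, and $v$ is supported in $\Omega\cap B(a_0,\epsilon)$. Take $\eta<\epsilon/13$.

For the last assertion, let $\mathcal G_R$ be the set of $u_0\in C^1$ that have a classical bulk solution on $[0,1]$ with $\rho\le R$. Let $u$ be a regular velocity in the closure of $\mathcal G_R$. By Lemma \ref{lem_force}(a) and \eqref{gron}, at each time $t\le1$ of its lifespan its solution is a uniform limit of solutions with $\rho\le R$. So it also has $\rho\le R$, and it cannot collapse before time $1$. By the first assertion and the density of smooth functions in $C^1$, the set $\mathcal G_R$ is nowhere dense. Every velocity with a global solution lies in some $\mathcal G_R$, $R\in\mathbb N$.
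\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The matrix $F''F^{-1}=\nabla E_X(X(a_0))-I$ is symmetric with trace $\varrho(F)-d$. Hence $F^TF'-F'^TF$ is constant. It vanishes initially, so $L$ is symmetric. For $\zeta\perp\xi$, the function $A=F\zeta$ solves \eqref{amp}. So (i) holds if $F$ is unbounded.

We show that (ii) implies (i). We may assume that $F$ is bounded. Then so is $F^{-1}$, because the density is bounded. By uniqueness $F$ commutes with $O$, so $g=F^TF$ commutes with $O$ and $O^T$. If $O\ne O^T$, choose $\xi$ with $q=(O-O^T)\xi\ne0$. If $O=O^T$, let $\xi$ and $q$ be eigenvectors of $O$ for $1$ and $-1$. In both cases $\xi\cdot g^{-1}q\equiv0$. Then $A=F\int_0^tg^{-1}q$ and $U=F^{-T}q$ solve \eqref{amp1}. This solution is unbounded, since $q\cdot g^{-1}q$ has a positive lower bound.

Now apply Lemma \ref{lem_shear}. Scale down first $A_1$ and then, if present, $A_2$. We obtain a chain with $s_n$ unbounded, $|s_n|<1$ on $[0,T_0]$, and $\sum_j(|\xi_j|+1)\|A_j\|_{C^1([0,T_0])}$ as small as we like. Choose $T>T_0$ with $|s_n(T)|>1$, and use Lemma \ref{lem_chain} and \eqref{phi}.
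\end{proof}

\section{Analysis of the amplitude equation}\label{sec4}

Only ordinary differential equations appear in this section.

\subsection{Proof of Lemma \ref{lem_tri}}

Suppose that $|s_j|<1$ on $[0,T]$ for all $j$. Then all $F_j$ are defined and $\det F_j>0$. We shall pass to a continuum limit in $j$, in which the determinant changes sign.

{\bf STEP 1}: A form of the recursion that is regular at $\det F=0$. The vector $(\cof F)\xi$ is unchanged when $A\otimes\xi$ is added to $F$. Hence so are $\Pi_\xi(F)$ and
\[
\Theta_\xi(F):=\varrho(F)\Pi_\xi(F)F=m\,\frac{(\cof F)\xi\otimes\xi}{|(\cof F)\xi|^2}.
\]
Let $Q_j$ be the coefficient matrix in the equation $A_j''=Q_jA_j$. By definition $F_{j-1}''=Q_jF_{j-1}+\Theta_{\xi_j}(F_{j-1})$. Adding $A_j''\otimes\xi_j$ gives $F_j''=Q_jF_j+\Theta_{\xi_j}(F_j)$. Define
\[
V_j=F_j''F_j^{-1}-\varrho(F_j)\Pi_{e_1}(F_j),\qquad\Psi_j(F)=\varrho(F)\big(\Pi_{\xi_j}(F)-\Pi_{e_1}(F)\big).
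\]
The two identities say that $Q_j=V_{j-1}-\Psi_j(F_{j-1})=V_j-\Psi_j(F_j)$. Therefore
\begin{equation}\label{rec}
\begin{gathered}
F_j''=V_jF_j+\Theta_{e_1}(F_j),\qquad A_j''=\big(V_{j-1}-\Psi_j(F_{j-1})\big)A_j,\\
V_j-V_{j-1}=\Psi_j(F_{j-1}+A_j\otimes\xi_j)-\Psi_j(F_{j-1}).
\end{gathered}
\end{equation}
Here $F_j(0)=I$, and $F_j'(0)$ is $3$-periodic in $j$.

The functions $\Theta_{e_1}$ and $\Psi_j$ extend smoothly to the open set
\[
\mathcal U=\{F:(\cof F)\xi_i\neq0,\ i=1,2,3\}.
\]
For $\Theta_{e_1}$ this is clear. With $p=(\cof F)\xi_j$ and $q=(\cof F)e_1$,
\[
\Psi_j(F)=m\,\frac{(q\cdot q)\,p\otimes p-(p\cdot p)\,q\otimes q}{|p|^2|q|^2\det F}.
\]
The numerator is a polynomial in $F$. It vanishes at all singular complex matrices, since their cofactor matrices have rank at most one. So it is divisible by the irreducible polynomial $\det F$.

{\bf STEP 2}: The limit equation. For a continuous matrix function $V(\tau)$, let $\mathbf F[V]$ and $\mathbf A[V]$ solve
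\[
\mathbf F''=V\mathbf F,\quad\mathbf F(0)=I,\ \mathbf F'(0)=0;\qquad\mathbf A''=V\mathbf A,\quad\mathbf A(0)=0,\ \mathbf A'(0)=e_1 .
\]
When $\mathbf F[V]$ takes values in $\mathcal U$, consider
\begin{equation}\label{lim}
\partial_\sigma V=\mathcal R(V):=\frac1{2m}\sum_{i=1}^3D\Psi_i(\mathbf F[V])\big[\mathbf A[V]\otimes\xi_i\big],\qquad V|_{\sigma=0}=0 .
\end{equation}
For invertible $F$, the relation $\sum_i\xi_i=0$ and the invariance of $\Pi_{\xi_i}$ give
\[
\sum_{i=1}^3D\Psi_i(F)[A\otimes\xi_i]=-\varrho(F)\sum_{i=1}^3(\xi_i\cdot F^{-1}A)\,\Pi_{\xi_i}(F).
\]
Take $F=\diag(f_1,f_2,1,\dots,1)$ and $A=be_1$. Then $\xi_i\cdot F^{-1}A$ equals $-b/f_1$, $-b/f_1$, $2b/f_1$ for $i=1,2,3$, and
\[
\Pi_{\xi_1}+\Pi_{\xi_2}=\frac{2\diag(f_2^2,f_1^2,0,\dots,0)}{f_1^2+f_2^2},\qquad\Pi_{\xi_3}=e_1\otimes e_1 .
\]
So the sum equals $2mb\,f_2^{-1}(f_1^2+f_2^2)^{-1}\diag(-1,1,0,\dots,0)$. Such an $F$ lies in $\mathcal U$ whenever $f_2\ne0$, and the formula extends by continuity to $f_1=0$. Hence $V=\diag(-v,v,0,\dots,0)$ solves \eqref{lim} provided that
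\begin{equation}\label{scalar}
\partial_\sigma v=\frac b{f_2(f_1^2+f_2^2)},\qquad f_1''=-vf_1,\qquad f_2''=vf_2,\qquad b''=-vb .
\end{equation}
Primes here denote $\partial_\tau$. The conditions are $v=0$ at $\sigma=0$, and $f_i=1$, $f_i'=0$, $b=0$, $b'=1$ at $\tau=0$.

{\bf STEP 3}: For some $\tau_1>0$, \eqref{scalar} has a solution on $[0,\tau_1]\times[0,1]$ with $f_2\ge1$ and $f_1(\tau_1,\sigma_1)<0$ for some $\sigma_1$. In the first equation replace $b$ by $\min(\max(b,0),\tau)$ and $f_2$ by $\max(f_2,1)$. On each interval $[0,\bar\tau]$ this is an ODE for $v(\cdot,\sigma)\in C([0,\bar\tau])$ whose right side is bounded, and Lipschitz on bounded sets. So it has a unique solution for $\tau\ge0$, $0\le\sigma\le1$. We have $v\ge0$ and hence $f_2\ge1$.

Let $\tau_*$ be the first $\tau$ at which $\min_\sigma f_1=0$. On $(0,\tau_*)$ we have $b=f_1\int_0^\tau f_1^{-2}>0$, so $v>0$ for $\sigma>0$. Thus $f_1(\cdot,1)$ is strictly concave there with zero initial slope, and $\tau_*<\infty$. Where $f_1(\tau_*,\sigma)=0$, the identity $f_1b'-f_1'b=1$ gives $b>0$ and $f_1'<0$. At the other $\sigma$ we have $b(\tau_*,\sigma)>0$ by the formula for $b$.

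So for $\tau_1$ slightly larger than $\tau_*$, we have $b>0$ on $(0,\tau_1]\times[0,1]$ and $f_1(\tau_1,\sigma_1)<0$ for some $\sigma_1$. On this set $b$ is concave in $\tau$, so $b\le\tau$. The truncations are therefore inactive.

{\bf STEP 4}: Convergence. For small $h>0$ put $t=h\tau$ and $\hat V_j(\tau)=h^2V_j(h\tau)$, for $0\le\tau\le\tau_1$. Let $\mathcal N$ be a small uniform neighborhood of the curve $\{V(\cdot,\sigma):0\le\sigma\le1\}$ in $C([0,\tau_1];\R^{d\times d})$. On $\mathcal N$, the map $\mathbf F$ takes values in a compact subset of $\mathcal U$, and $\mathbf F,\mathbf A,\mathcal R$ are bounded and Lipschitz.

Suppose that $\hat V_j\in\mathcal N$. By \eqref{rec}, $\partial_\tau^2F_j=\hat V_jF_j+h^2\Theta_{e_1}(F_j)$, with $\partial_\tau F_j(0)=O(h)$. A continuity argument gives $F_j=\mathbf F[\hat V_j]+O(h)$. The other two equations in \eqref{rec} then give $A_{j+1}=\eta h\,\mathbf A[\hat V_j]+O(h^3)$ and
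\[
\hat V_{j+1}-\hat V_j=\eta h^3D\Psi_{j+1}(\mathbf F[\hat V_j])\big[\mathbf A[\hat V_j]\otimes\xi_{j+1}\big]+O(h^4),
\]
uniformly in $j$. Three consecutive steps give
\[
\hat V_{3i+3}=\hat V_{3i}+\Delta\,\mathcal R(\hat V_{3i})+O(h\Delta),\qquad\Delta=2m\eta h^3,\qquad\hat V_0=O(h^2).
\]
This is Euler's scheme for \eqref{lim}. By the discrete Gronwall inequality the iterates stay in $\mathcal N$ for small $h$, and $\hat V_{3i}=V(\cdot,i\Delta)+O(h)$ for $i\Delta\le1$. For $i=\lfloor\sigma_1/\Delta\rfloor$ we obtain
\[
\det F_{3i}(h\tau_1)=(f_1f_2)(\tau_1,\sigma_1)+O(h)<0,
\]
a contradiction.\qed

\subsection{Proof of Lemma \ref{lem_shear}}

For any path and direction $\xi$, put $g=F^TF$, $k=F^{-T}\xi$, $\mu=|k|^2$ and $y=F^{-1}A$. Then $s=\xi\cdot y$, $U=Fy'$, and \eqref{amp} becomes
\begin{equation}\label{ampy}
(gy')'+\varpi y'=-\frac{\varrho s}\mu\,\xi,\qquad\varpi=F^T(L-L^T)F .
\end{equation}
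Call a path \emph{tame} if $\varrho$ is bounded and $\sup_t\int_t^{t+1}|L|^2<\infty$.

{\bf STEP 1}: The given path is tame, and $\det F$ is bounded. Let $\beta=\tr L$. Then
\[
\beta'=-|L|^2+\varrho-d\le-\beta^2/d+C,
\]
with the Frobenius norm. So $\beta$ is bounded above. It is also bounded below, since otherwise it would reach $-\infty$ in finite time. Integrating the identity gives tameness, and also $\int_I\varrho\ge d|I|-C$ for every interval $I$. As $(\log\varrho)'=-\beta$ is bounded, $\varrho$ has a positive lower bound.

{\bf STEP 2}: \emph{Let a tame path satisfy $\varpi=\xi\otimes\zeta-\zeta\otimes\xi$ with $\zeta$ constant. If $k$ is unbounded, then some solution of \eqref{ampy} has unbounded $s$.}

By \eqref{ampy}, $(gy'-s\zeta)'$ is parallel to $\xi$. Consider the solutions for which $gy'-s\zeta$ is itself parallel to $\xi$. They realize all initial values of $(s,s')$. Since $s'=k\cdot U$, they satisfy $U=s'k/\mu+sl$, where $l$ is the component of $F^{-T}\zeta$ orthogonal to $k$. Using $k'=-L^Tk$ and \eqref{amp1},
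\[
s''=-2k\cdot LU-\varrho s=\frac{\mu'}\mu s'-(\varrho+2k\cdot Ll)\,s .
\]
Since $L-L^T=k\otimes l-l\otimes k$, we have $|k||l|\le C|L|$. So the coefficients of this equation have uniformly bounded integrals over unit intervals. If all its solutions are bounded, then so are their derivatives, by the mean value theorem and Gronwall's inequality. The Wronskian of two independent solutions is a nonzero multiple of $\mu$, so $\mu$ is then bounded. This proves the claim.

{\bf STEP 3}: Creating a shear. Return to the given path, for which $\varpi=0$. Assume that the first alternative of the lemma fails, so that $s$ is bounded for every $\xi$ and every solution. By STEP 2 with $\zeta=0$, $F^{-1}$ is bounded. By STEP 1, so is $F$.

Fix $\xi$ for which some solution is unbounded. For each solution, $gy'=p\xi+q$ with a constant $q\perp\xi$, and
\[
p'=-\varrho s/\mu,\qquad s'=\mu p+\xi\cdot g^{-1}q .
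\]
Since $s$ and $p'$ are bounded, the mean value theorem shows that $p$ is bounded. For two solutions, $gy_1'\cdot y_2-gy_2'\cdot y_1$ is constant, so $q_1\cdot y_2-q_2\cdot y_1$ is bounded. Suppose that $q\cdot y$ were bounded for every solution. By polarization, $q_1\cdot y_2$ would be bounded for every pair. As $q_1\perp\xi$ is arbitrary, all solutions would be bounded, contrary to the choice of $\xi$. So some solution has $q\cdot y$ unbounded.

Take any nonzero multiple of this solution with $|s|\le\frac12$, and let $\tilde F=F(I+y\otimes\xi)$. Direct computation gives
\[
\tilde\varrho=\frac\varrho{1+s},\qquad\tilde L=L+\frac{U\otimes k}{1+s},\qquad\tilde\varpi=q\otimes\xi-\xi\otimes q,\qquad\tilde F^{-T}q=F^{-T}\Big(q-\frac{q\cdot y}{1+s}\,\xi\Big).
\]
Since $U=F^{-T}(p\xi+q)$ is bounded, $\tilde F$ is tame. Also $\tilde F^{-T}q$ is unbounded. STEP 2, applied to $\tilde F$ with the direction $q$, gives the second alternative.\qed

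\begin{thebibliography}{99}

\bibitem{BC} A. L. Bertozzi and P. Constantin, Global regularity for vortex patches, \emph{Comm. Math. Phys.} 152 (1993).

\bibitem{BL} M. Bhatnagar and H. Liu, A complete characterization of sharp thresholds to spherically symmetric multidimensional pressureless Euler-Poisson systems, arXiv:2302.04428.

\bibitem{BoL} J. Bourgain and D. Li, Strong illposedness of the incompressible Euler equation in integer $C^m$ spaces, \emph{Geom. Funct. Anal.} 25 (2015).

\bibitem{CS} J. A. Carrillo and R. Shu, Existence of radial global smooth solutions to the pressureless Euler-Poisson equations with quadratic confinement, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2210.13657.

\bibitem{CT} B. Cheng and E. Tadmor, A sharp local blow-up condition for Euler-Poisson equations with attractive forcing, arXiv:0902.1582.

\bibitem{CJ} Y.-P. Choi and I.-J. Jeong, On well-posedness and singularity formation for the Euler-Riesz system, arXiv:2009.08648.

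\bibitem{CFM} S. Conti, D. Faraco and F. Maggi, A new approach to counterexamples to $L^1$ estimates, \emph{Arch. Ration. Mech. Anal.} 175 (2005).

\bibitem{CC} A. D. D. Craik and W. O. Criminale, Evolution of wavelike disturbances in shear flows, \emph{Proc. Roy. Soc. London A} 406 (1986).

\bibitem{D} J. M. Dawson, Nonlinear electron oscillations in a cold plasma, \emph{Phys. Rev.} 113 (1959).

\bibitem{EM} T. M. Elgindi and N. Masmoudi, $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics, \emph{Arch. Ration. Mech. Anal.} 235 (2020).

\bibitem{ELT} S. Engelberg, H. Liu and E. Tadmor, Critical thresholds in Euler-Poisson equations, \emph{Indiana Univ. Math. J.} 50 (2001).

\bibitem{EJW} L. Ertzbischoff, C. Jurja and K. Widmayer, Global dynamics in the 3D pressureless Euler-Poisson system for ions, arXiv:2606.19177.

\bibitem{FV} S. Friedlander and M. M. Vishik, Instability criteria for the flow of an inviscid incompressible fluid, \emph{Phys. Rev. Lett.} 66 (1991).

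\bibitem{LH} A. Lifschitz and E. Hameiri, Local stability conditions in fluid dynamics, \emph{Phys. Fluids A} 3 (1991).

\bibitem{M} E. Miot, A uniqueness criterion for unbounded solutions to the Vlasov-Poisson system, \emph{Comm. Math. Phys.} 346 (2016).

\bibitem{RCM} A. D. Rogava, G. D. Chagelishvili and S. M. Mahajan, Shear Langmuir vortex: an elementary mode of plasma collective behavior, \emph{Phys. Rev. E} 57 (1998).

\bibitem{R1} O. S. Rozanova, On the behavior of multidimensional radially symmetric solutions of the repulsive Euler-Poisson equations, \emph{Physica D} 443 (2023).

\bibitem{R2} O. S. Rozanova, Criterion of singularity formation for radial solutions of the pressureless Euler-Poisson equations in exceptional dimension, arXiv:2408.13794.

\bibitem{RT} O. S. Rozanova and M. K. Turzynsky, On the properties of affine solutions of cold plasma equations, arXiv:2211.16894.

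\bibitem{WTB} D. Wei, E. Tadmor and H. Bae, Critical thresholds in multi-dimensional Euler-Poisson equations with radial symmetry, \emph{Commun. Math. Sci.} 10 (2012).

\end{thebibliography}
\end{document}
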